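\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title[Wave equation on solvable extensions]{Endpoint estimates for the wave equation on solvable extensions of stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=N\rtimes\R$ be the solvable extension of a stratified group $N$ of dimension $d$, with right Haar measure and distinguished sub-Laplacian $L$. Let $u$ solve $u_{tt}+Lu=0$ with initial data $(f,g)$. When $N$ is a direct product of groups of Heisenberg type and abelian groups, we prove that for fixed $t\neq0$,
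\[
\|u(t,\cdot)\|_{L^{1,\infty}}\le C(1+|t|)\big(\|(\Id+L)^{\alpha_0/2}f\|_{L^1}+\|(\Id+L)^{\alpha_1/2}g\|_{L^1}\big)
\]
if and only if $\alpha_0\ge d/2$ and $\alpha_1\ge d/2-1$. The growth $1+|t|$ cannot be improved. We also find the exact range of the $L^p$ estimates, endpoints included. For an arbitrary stratified group, we show that wave estimates and Mihlin--H\"ormander theorems pass from $N$ to $G$ at the cost of half a derivative. These results answer two questions of Martini and Plewa.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a stratified Lie group of topological dimension $d$, with dilations $\delta_r$. Let $\cL=-\sum_jX_j^2$, where the left-invariant vector fields $X_j$ form a basis of the first layer. The solvable extension $G=N\rtimes\R$ is the set $N\times\R$ with the product
\[
(x,s)\cdot(x',s')=(x\,\delta_{e^s}x',\,s+s').
\]
It has exponential volume growth. All Lebesgue spaces on $G$ are taken with respect to the right Haar measure $dx\,ds$. The vector fields $\partial_s$ and $e^sX_j$ are left-invariant, and the distinguished sub-Laplacian
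\[
L=-\partial_s^2+e^{2s}\cL
\]
is essentially self-adjoint on $L^2(G)$. For $N=\R^d$, this is the distinguished Laplacian on the $ax+b$ group. For non-abelian $N$, it is not elliptic.

We study the Cauchy problem
\begin{equation}\label{wave}
\partial_t^2u+Lu=0,\qquad u|_{t=0}=f,\qquad \partial_tu|_{t=0}=g,
\end{equation}
and write $\|f\|_{p,\alpha}=\|(\Id+L)^{\alpha/2}f\|_{L^p(G)}$. For abelian $N$, M\"uller and Thiele \cite{MT} proved that
\begin{equation}\label{Lp}
\|u(t,\cdot)\|_{L^p(G)}\le C_p\big((1+|t|)^{2|1/p-1/2|}\|f\|_{p,\alpha_0}+(1+|t|)\|g\|_{p,\alpha_1}\big)
\end{equation}
when $\alpha_0$ and $\alpha_1+1$ exceed $d|1/p-1/2|$. M\"uller and Vallarino \cite{MV} extended this to the elliptic Laplacian on Damek--Ricci spaces. On $ax+b$ groups, Wang and Yan reached the endpoint of \eqref{Lp} in \cite{WY1}. In \cite{WY2} they obtained the weak-type estimate
\begin{equation}\label{weak}
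\|u(t,\cdot)\|_{L^{1,\infty}(G)}\le C(1+|t|)\big(\|f\|_{1,\alpha_0}+\|g\|_{1,\alpha_1}\big)
\end{equation}
at the critical orders. In all these cases the operator is conjugate to a shifted Laplace--Beltrami operator with radial kernels.

No such description is available for $L$ when $N$ is non-abelian. Multiplier theorems for $L$ were proved by Martini, Ottazzi and Vallarino \cite{MOV}, building on \cite{HS}. Martini and Plewa \cite{MP} sharpened them for products of M\'etivier and abelian groups. They asked whether sharp wave estimates hold on $G$ when $N$ is of Heisenberg type, and described the non-abelian case as wide open. On $N$ itself such $L^p$ estimates are due to M\"uller and Stein \cite{MSt} and M\"uller and Seeger \cite{MS}, and, up to the endpoint, to Martini and M\"uller \cite{MM2} for M\'etivier groups.

Our main result solves this problem, including all endpoints.

\begin{theorem}\label{thm1}
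Let $N$ be a direct product of groups of Heisenberg type and abelian groups, and let $\cL$ be the sum of their standard sub-Laplacians. Let $t\ne0$ and let $u$ solve \eqref{wave}.
\begin{enumerate}
\item[(i)] The estimate \eqref{weak} holds if and only if $\alpha_0\ge d/2$ and $\alpha_1\ge d/2-1$.
\item[(ii)] For $1<p<\infty$, the estimate \eqref{Lp} holds if and only if
\[
\alpha_0\ge d\Big|\frac1p-\frac12\Big|\quad\text{and}\quad\alpha_1\ge d\Big|\frac1p-\frac12\Big|-1 .
\]
\end{enumerate}
The constants do not depend on $t$, and in both estimates the factor $1+|t|$ in front of $g$ is best possible.
\end{theorem}

Thus the loss of derivatives is governed by the topological dimension $d+1$ of $G$, and not by its larger Hausdorff dimension. The abelian case recovers the weak-type and $L^p$ theorems of \cite{WY2,WY1}. We do not claim that the time factors in front of $f$ are optimal.

The passage from $N$ to $G$ works for every stratified group.

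\begin{theorem}\label{thm2}
Let $N$ be any stratified group. Suppose that $\alpha\ge0$ and that $(\Id+\cL)^{-\alpha/2}\cos\sqrt\cL$ is bounded on $L^1(N)$. Then the sufficiency part of Theorem \ref{thm1} holds with $d$ replaced by any $D>2\alpha+1$. If $N$ is a direct product of M\'etivier and abelian groups, any $D>d$ is allowed.
\end{theorem}

Martini and Plewa also asked whether the sharp multiplier theorems known on other two-step groups can be lifted to $G$, since their method does not apply to those groups. The answer is yes. Fix $\beta\in C_c^\infty((1/2,2))$ with $\sum_{j\in\mathbb Z}\beta(2^{-j}\cdot)=1$ on $(0,\infty)$.

\begin{theorem}\label{thm3}
Let $N$ be any stratified group and $\varsigma\ge1$. Suppose that
\begin{equation}\label{MHN}
\|F(\sqrt\cL)\|_{L^1(N)\to L^1(N)}\le C_\sigma\|F\|_{L^2_\sigma(\R)}
\end{equation}
whenever $\sigma>\varsigma$ and $\supp F\subset[1/4,4]$. Let $\sigma_0>3/2$ and $\sigma_\infty>\varsigma+1/2$. If a bounded Borel function $F$ satisfies
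\begin{equation}\label{MHG}
\sup_{0<\lambda\le1}\|\beta F(\lambda\,\cdot)\|_{L^2_{\sigma_0}}+\sup_{\lambda\ge1}\|\beta F(\lambda\,\cdot)\|_{L^2_{\sigma_\infty}}<\infty,
\end{equation}
then $F(\sqrt L)$ is of weak type $(1,1)$ and bounded on $L^p(G)$ for $1<p<\infty$.
\end{theorem}

Estimate \eqref{MHN} holds with $\varsigma=d/2$ on Heisenberg--Reiter groups \cite{Ma}. It also holds with $\varsigma=d/2$ on all two-step groups of dimension at most $7$ or with second layer of dimension at most $2$ \cite{MM1}. The resulting threshold $(d+1)/2$ for $\sigma_\infty$ is sharp by \cite{MMN}.

As in the work of Peral \cite{Pe}, Tao \cite{Ta}, and Wang and Yan \cite{WY1,WY2}, the proof of Theorem \ref{thm1} factors the critical wave operator into measures and singular integrals. For non-abelian $N$, the wave front has infinitely many sheets, with caustics and varying Maslov indices, so a single spherical mean cannot serve as the measure. Instead we show that the kernel is a finite measure, plus finite measures convolved with a \emph{one-dimensional} Hilbert kernel in the variable $s$.

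The classical Riemann function of $-\partial_s^2+e^{2s}\xi^2$ reduces this structure to a condition $(\mathrm H_D)$ on the heat kernel of $N$ at complex times. It plays the role that Gnewuch's formula \cite{Gn} plays in \cite{MOV,MP}. The condition is stable under direct products. To verify it on groups of Heisenberg type, we decompose along the poles of Mehler's formula, as in \cite{MSt,MS}. We then separate degenerate and non-degenerate regions at a small power of the frequency, as in \cite{Ta}. We do not use the wave estimates of \cite{MS}.

Section \ref{sec2} contains the kernel formula and the condition $(\mathrm H_D)$. Section \ref{sec3} verifies the condition. Theorem \ref{thm1} is proved in Section \ref{sec4}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Convolution kernels}
The kernel of $F(\sqrt L)$ is the distribution $k_F=F(\sqrt L)\delta_e$. If $k_F$ is a finite measure $\fm$, the operator is
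\[
f*\fm(\bx)=\int_G f(\bx\mathbf y^{-1})\,d\fm(\mathbf y),
\]
and its norm on every $L^p(G)$ is at most $\|\fm\|$. A distribution $e$ on $\R$ is regarded as living on the subgroup $\{0\}\times\R$, so that $f*e$ is convolution in the variable $s$. For $a>0$, the operator $(\Id+L)^{-a}$ is an average of heat operators, hence a contraction on every $L^p(G)$.

On $N$, the $L^1$ operator norm of $F(r\sqrt\cL)$ does not depend on $r>0$. For even $F$, it is controlled by finitely many Schwartz seminorms of $F$, by Hulanicki's theorem \cite{Hu}.

We write $\|\cdot\|_{A(\R^m)}$ for the $L^1$ norm of the Fourier transform. We fix an even function $\chi\in C_c^\infty((-1/2,1/2))$ equal to $1$ near $0$.

\subsection{The wave kernel on $G$}
For $\nu\ge-1/2$ set
\[
\cJ_\nu(\xi)=(\xi/2)^{-\nu}J_\nu(\xi)=\sum_{j\ge0}\frac{(-\xi^2/4)^j}{j!\,\Gamma(\nu+j+1)} .
\]
Let $\Omega_\nu$ be the distribution on $N\times\R$ whose slice $\Omega_\nu(\cdot,w)$ is the convolution kernel of $w^\nu\cJ_\nu(\sqrt{w\cL})$ for $w>0$, and is zero for $w<0$. It is homogeneous: its push-forward under $(x,w)\mapsto(\delta_rx,r^2w)$ equals $r^{-2\nu-2}\Omega_\nu$.

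\begin{lemma}\label{lem:kernel}
Let $\psi\in C_c^\infty(\R)$, and put
\[
\Psi(v)=\int_v^\infty\frac{(v'-v)^\nu}{\Gamma(\nu+1)}\psi(v')\,dv',\qquad F(\lambda)=\int_0^\infty\Psi(\cosh r)\cos(r\lambda)\,dr .
\]
Then
\begin{equation}\label{kernel}
k_F(x,s)=\frac12(2e^s)^{-\nu}\int_\R\psi(v)\,\Omega_\nu\big(x,2e^s(v-\cosh s)\big)\,dv .
\end{equation}
\end{lemma}

\begin{proof}
By the spectral theorem for $\cL$, we may replace $\cL$ by a scalar $\xi^2$. In the variables $T=e^s\sinh t$ and $X=e^s\cosh t$,
\[
\partial_t^2-\partial_s^2+e^{2s}\xi^2=e^{2s}(\partial_T^2-\partial_X^2+\xi^2),\qquad dT\,dX=e^{2s}\,dt\,ds .
\]
The forward fundamental solution of the Klein--Gordon operator with pole $(0,1)$ is $\frac12J_0(\xi\sqrt{T^2-(X-1)^2})$ on $\{T>|X-1|\}$. Also,
\[
T^2-(X-1)^2=2e^s(\cosh t-\cosh s).
\]
So for $t>0$ the kernel of $\sin(t\sqrt L)/\sqrt L$ is $\frac12\Omega_0(x,2e^s(\cosh t-\cosh s))$. Integration by parts in the formula for $F$ now gives \eqref{kernel} for $\nu=0$.

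The right side of \eqref{kernel} depends only on $\Psi$, and not on $\nu$. Indeed, its power series is $\frac12\sum_j(-e^s\xi^2/2)^j\Psi_j(\cosh s)/j!$, where $\Psi_0=\Psi$ and $\Psi_{j+1}(v)=\int_v^\infty\Psi_j$.
\end{proof}

Given $\Psi$, one recovers $\psi$ as its Weyl derivative of order $\nu+1$.

\begin{lemma}\label{lem:smooth}
There is an integer $J$ such that, if $\Phi$ is an even Schwartz function and $F(\lambda)=\int_0^\infty\Phi(r)\cos(r\lambda)\,dr$, then
\[
\|k_F\|_{L^1(G)}\lesssim\sum_{j=1}^J\int_0^\infty r\min(r,1)^{j-1}|\Phi^{(j)}(r)|\,dr .
\]
\end{lemma}

\begin{proof}
Choose $J$ so large that $\cJ_{J-1}(\sqrt\cL)$ has an integrable kernel. By approximation, assume that $\Phi$ has compact support, and write $\Phi(r)=\Psi(\cosh r)$. Formula \eqref{kernel} with $\nu=J-1$ gives
\[
\|k_F\|_{L^1}\lesssim\int_1^\infty|\Psi^{(J)}(v)|\int_\R(v-\cosh s)_+^{J-1}\,ds\,dv .
\]
For $v=\cosh r$, the inner integral is $O(r(\min(r,1)\sinh r)^{J-1})$, and
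\[
|\Psi^{(J)}(v)|\lesssim(\sinh r)^{-J}\sum_{j=1}^J\min(r,1)^{j-J}|\Phi^{(j)}(r)| .
\]
The lemma follows, since $dv=\sinh r\,dr$.
\end{proof}

\subsection{A condition on the heat kernel}
Let $p_t$, $\Re t>0$, be the heat kernel of $\cL$. For $D\ge1$ put $\nu=D/2-1$ and
\[
h(x,\tau)=\zeta^{-D/2}p_{1/(4\zeta)}(x),\qquad\zeta=1-i\tau,\quad\tau\in\R .
\]
Termwise integration of the series for $\cJ_\nu$ shows that
\begin{equation}\label{Laplace}
h(x,\tau)=\int_\R e^{i\tau w}e^{-w}\Omega_\nu(x,w)\,dw .
\end{equation}
We say that $N$ satisfies $(\mathrm H_D)$ if there is a finite complex measure $\mu$ on $N\times\R$ such that
\begin{equation}\tag{$\mathrm H_D$}
h(x,\tau)\,dx=\int_\R e^{i\tau w}\,\mu(dx,dw)\qquad\text{for all }\tau>0 .
\end{equation}
Only positive $\tau$ are involved, so $\Omega_\nu$ itself need not be a measure.

If $N_1$ and $N_2$ satisfy $(\mathrm H_{D_1})$ and $(\mathrm H_{D_2})$, then $N_1\times N_2$ satisfies $(\mathrm H_{D_1+D_2})$. Indeed, the functions $h$ multiply, so the measures are convolved in $w$. The group $\R^d$ satisfies $(\mathrm H_d)$, since there $h=\pi^{-d/2}e^{-|x|^2}e^{i\tau|x|^2}$.

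\begin{lemma}\label{lem:H}
Assume $(\mathrm H_D)$ and let $A>0$. There are finite measures $\mu_\pm$ on $N\times\R$, compactly supported in $w$, such that
\begin{equation}\label{Omega}
\Omega_\nu=\mu_+*(w+i0)^{-1}+\mu_-*(w-i0)^{-1}\quad\text{on }N\times(-A,A),
\end{equation}
where the convolution is in $w$. Moreover, $|\mu_\pm|(N\times I)\lesssim\int_I|w|^{-1}dw$ for every interval $I$.
\end{lemma}

\begin{proof}
We have $h(x,-\tau)=\overline{h(x,\tau)}$. So Fourier inversion in \eqref{Laplace} gives
\[
2\pi i\,e^{-w}\Omega_\nu=\mu*(w-i0)^{-1}-\bar\mu*(w+i0)^{-1}.
\]
Let $|w|<A$. The function $(e^w-e^{w_0})/(w-w_0)$ is bounded for $|w_0|\le2A$, and $e^w/(w-w_0)$ is bounded for $|w_0|>2A$. Hence \eqref{Omega} holds up to a finite measure. This measure can be absorbed in $\mu_\pm$, because $(w-i0)^{-1}-(w+i0)^{-1}$ is $2\pi i$ times the Dirac mass.

The distribution $(w\pm i0)^{-1}dw$ is dilation invariant. By the homogeneity of $\Omega_\nu$, we may therefore replace $\mu_\pm$ by $r^{2\nu+2}$ times its push-forward under $(x,w)\mapsto(\delta_rx,r^2w)$, for any $r\geq1$. Averaging over $1\le r\le2$ gives the bound on the marginals.
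\end{proof}

\subsection{Multipliers on $G$}
The following criterion is how the multiplier theorem is derived in \cite[Sections 1 and 5]{MP}. It rests on the Calder\'on--Zygmund theory and the heat kernel bounds of \cite{HS,MOV}, which hold for every stratified $N$.

\begin{lemma}\label{lem:MP}
Let $\sigma\ge1$. Suppose that for all $r>0$ and all even Schwartz functions $F$ with $\supp\widehat F\subset[-r,r]$,
\begin{equation}\label{L1L2}
\|k_F\|_{L^1(G)}\lesssim\min(r^{\sigma+1/2},r^{3/2})\Big(\int_0^\infty|F(\lambda)|^2\lambda^2(1+\lambda)^{2\sigma-2}d\lambda\Big)^{1/2}.
\end{equation}
If $F$ satisfies \eqref{MHG} with $\sigma_0>3/2$ and $\sigma_\infty>\sigma+1/2$, then $F(\sqrt L)$ is of weak type $(1,1)$ and bounded on $L^p(G)$ for $1<p<\infty$.
\end{lemma}

\section{A key estimate}\label{sec3}

\begin{proposition}\label{prop:H}
Every direct product $N$ of groups of Heisenberg type and abelian groups satisfies $(\mathrm H_d)$.
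\end{proposition}

\begin{proof}
We may assume that $N$ is of Heisenberg type. Write $x=(z,y)\in\R^{2n}\times\R^m$, so that $d=2n+m$. Put
\[
R=|z|^2,\qquad U(\theta)=\theta\cot\theta,\qquad V(\theta)=\theta/\sin\theta .
\]
After a rescaling of $y$, the formula for the heat kernel \cite{Ra} reads
\begin{equation}\label{Mehler}
\begin{gathered}
h(x,\tau)=c\int_{\R^m}H(R,|\eta|,\tau)\,e^{i\eta\cdot y}\,d\eta,\\
H(R,r,\tau)=(\tau+i)^{-m/2}V(\vartheta)^ne^{iR(\tau+i)U(\vartheta)},\qquad\vartheta=\frac r{\tau+i}.
\end{gathered}
\end{equation}
The function $H$ is even in $r$. For $r>0$ let $b=r/(1+\tau^2)=-\Im\vartheta$. Then
\[
\Im\cot\vartheta=\frac{\sinh2b}{2|\sin\vartheta|^2},\qquad rb=|\vartheta|^2,\qquad(\tau+i)U(\vartheta)=r\cot\vartheta .
\]
It follows that
\begin{equation}\label{damp}
|e^{iR(\tau+i)U(\vartheta)}|\le\exp\big(-R\max\{|V(\vartheta)|^2,\ r\tanh b\}\big).
\end{equation}

We shall use the identities
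\[
U-\theta U'=V^2,\qquad U'=\frac{\sin\theta\cos\theta-\theta}{\sin^2\theta},\qquad U''=\frac{2(U-1)}{\sin^2\theta}.
\]
Let $\cP\subset\R\setminus\{0\}$ consist of the poles of $U$ and the zeros of $U''$. It has at most two points in each interval $[l\pi,(l+1)\pi)$, $l\in\mathbb Z$. For real $\theta$, the identities give $|U'(\theta)|\gtrsim|\theta|$ and $|U''(\theta)|\gtrsim\dist(\theta,\cP)$.

For a function $E$ on $N\times\R$, put $\|E\|_*=\int_N\|E(x,\cdot)\|_{A(\R)}\,dx$. Every function with finite norm $\|\cdot\|_*$ has the form required in $(\mathrm H_d)$.

Fix a small $\kappa>0$ and a large $j_0$. On $\tau>0$ write $1=\beta_0(\tau)+\sum_{j\ge j_0}\beta(2^{-j}\tau)$ with $\beta_0\in C_c^\infty(\R)$. The function $\beta_0h$ is Schwartz, so $\|\beta_0h\|_*<\infty$.

For $j\ge j_0$ put $\lambda=2^j$, $M=\lambda^\kappa$ and $\theta=r/\tau$. Choose an even function $\chi_j$, with $\chi_j^{(l)}=O(M^l)$ for all $l$, such that
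\[
\chi_j(\theta)=\begin{cases}1&\text{if }|\theta|\le M\text{ and }\dist(\theta,\cP)\ge1/M,\\
0&\text{if }|\theta|\ge2M\text{ or }\dist(\theta,\cP)\le1/(2M).\end{cases}
\]
Set $X_j(R,\theta)=\mathbf 1_{[1/M,M]}(R)\chi_j(\theta)$. We split $\beta(\tau/\lambda)h=h_j^0+h_j^1$ by inserting $1-X_j$ and $X_j$, respectively, in the integral \eqref{Mehler}.

\medskip\noindent
\textbf{Step 1: the degenerate part.} We claim that
\begin{equation}\label{deg}
\|h_j^0\|_*\lesssim M^{-1/8}.
\end{equation}
For $\phi\in C_c^\infty(\R^m)$ we have the Euclidean wave estimate (see \cite{SSS})
\[
\|\phi(\eta)\cos(\sigma|\eta|)\|_{A(\R^m)}\lesssim(1+|\sigma|)^{(m-1)/2}.
\]
By scaling and Fourier inversion, if $E\in C_c^\infty(\R^2)$ is supported in $\{|r|\le r_0\}$, then
\begin{equation}\label{radial}
\|E(|\eta|,\tau)+E(-|\eta|,\tau)\|_{A(\R^{m+1})}\lesssim\iint|\widehat E(\sigma,w)|(1+r_0|\sigma|)^{(m-1)/2}\,d\sigma\,dw .
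\end{equation}
We cut $\beta(\tau/\lambda)(1-X_j)H$ into pieces $E$ by a partition of unity in $\theta\in\R$. We apply \eqref{radial} to each piece and then integrate in $z$. Put $K=1+|\theta|$, so that $r_0\sim K\lambda$.

First let $|\theta|\le2\lambda$, and define
\[
\epsilon=\min\{1,\ \dist(\theta,\pi\mathbb Z\setminus\{0\})+K/\lambda\},\qquad\ell=(K\epsilon/\lambda)^{1/2}.
\]
Then $K/\lambda\lesssim\ell\lesssim\epsilon$. Since $\Re\vartheta=\theta+O(K\lambda^{-2})$ and $|\Im\vartheta|\sim|\theta|/\lambda$, we have
\[
|V(\vartheta)|\sim K/\epsilon,\qquad|U^{(l)}(\vartheta)|+|V^{(l)}(\vartheta)|\lesssim K\epsilon^{-1-l}.
\]
We use intervals whose length is a small multiple of $\ell$, so that $K$, $\epsilon$ and $\ell$ are essentially constant on each. The cutoff $\chi_j$ is smooth at this scale, because $\ell\ll1/M$ for $|\theta|\le4M$.

Given such an interval, choose a real $\theta_0$ within $O(\ell)$ of it and at distance $\gtrsim\epsilon$ from the poles. Introduce coordinates $(\xi,\tau')$ by
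\[
\tau=\lambda\tau',\qquad r=\theta_0\tau+\lambda\ell\xi .
\]
They range over a bounded set, and
\[
\vartheta-\theta_0=\frac{\lambda\ell\xi-i\theta_0}{\lambda\tau'+i}
\]
is $O(\ell)$ together with all its derivatives.

Let $U_2(\vartheta)=U(\vartheta)-U(\theta_0)-U'(\theta_0)(\vartheta-\theta_0)$. Then $|U_2^{(l)}(\vartheta)|\lesssim K\epsilon^{-3}\ell^{2-l}$ for all $l\ge0$. For $l=0,1$ this follows from Taylor's formula when $\ell\ll\epsilon$, and from the bounds on $U$ and $U'$ when $\ell\sim\epsilon$. Now
\[
R(\tau+i)U(\vartheta)=R(\tau+i)V(\theta_0)^2+RrU'(\theta_0)+R(\tau+i)U_2(\vartheta).
\]
The first two terms are affine in $(r,\tau)$ with real gradient. The last term and its derivatives in $(\xi,\tau')$ are $O(R\lambda K\epsilon^{-3}\ell^2)=O(RK^2/\epsilon^2)$.

By \eqref{damp}, the piece $E$ is therefore a plane wave times a bump function in $(\xi,\tau')$ whose derivatives are
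\[
O\big(\lambda^{-m/2}(K/\epsilon)^ne^{-cRK^2/\epsilon^2}\big).
\]
So $\widehat E$ decays rapidly away from the strip $|\sigma-RU'(\theta_0)|\lesssim(\lambda\ell)^{-1}$. On this strip,
\[
r_0|\sigma|\lesssim\lambda RK^2/\epsilon^2+K/\ell\lesssim\lambda(1+RK^2/\epsilon^2).
\]
After decreasing $c$, the right side of \eqref{radial} is at most a constant times
\begin{equation}\label{box}
\lambda^{-1/2}(K/\epsilon)^ne^{-cRK^2/\epsilon^2}=\ell\,(K\epsilon)^{-1/2}(K/\epsilon)^ne^{-cRK^2/\epsilon^2}.
\end{equation}
Its integral over $z\in\R^{2n}$ is $O(\ell\,\epsilon^{n-1/2}K^{-n-1/2})=O(\ell K^{-3/2})$.

When $R\in[1/M,M]$, only intervals that meet $\supp(1-\chi_j)$ occur. They lie in $\{|\theta|\ge M/2\}\cup\{\dist(\theta,\cP)\le2/M\}$, and the integral of $K^{-3/2}$ over this set is $O(M^{-1/2})$. When $R\notin[1/M,M]$, we insert the factor $M^{-1/8}(R^{1/8}+R^{-1/8})\ge1$ in \eqref{box}. The integral over $z$ is then $O(M^{-1/8}\ell K^{-5/4})$, and the sum over all intervals is $O(M^{-1/8})$.

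Next let $|\theta|\ge\lambda$. Here we use unit intervals, and the same coordinates with $\ell=1$. We have $|\Im\vartheta|\sim K/\lambda\gtrsim1$. Thus $\cot\vartheta$ is bounded and $V(\vartheta)=O(Ke^{-cK/\lambda})$, and the same bounds hold for their derivatives in $\vartheta$. The derivatives of $\vartheta$ and $r$ in $(\xi,\tau')$ are $O(K/\lambda)$ and $O(K\lambda)$.

By \eqref{damp}, the piece $E$ is a bump function whose derivatives are $O(\lambda^{-m/2}K^ne^{-cK/\lambda}e^{-cRK\lambda})$. The weight in \eqref{radial} contributes $K^{(m-1)/2}$, and integration in $z$ contributes $(K\lambda)^{-n}$. The result is $O(\lambda^{-n-1/2}e^{-c'K/\lambda})$. The sum over the unit intervals is $O(\lambda^{1/2-n})$, which is $O(\lambda^{-1/2})$. This proves \eqref{deg}.

\medskip\noindent
\textbf{Step 2: the non-degenerate part.} In this step the exponents $C$ do not depend on $\kappa$. Let $R\in[1/M,M]$. Substituting $\eta=\tau\omega$ and writing $\theta=|\omega|$, we get
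\begin{equation}\label{osc}
\begin{gathered}
h_j^1(x,\tau)=c\,\beta(\tau/\lambda)\,\tau^{m/2}\int_{\R^m}e^{i\tau\varphi(\omega)}a(\omega,\tau)\,d\omega,\\
\varphi(\omega)=RU(|\omega|)+\omega\cdot y .
\end{gathered}
\end{equation}
Since $\partial_\tau[\tau U(r/\tau)]=V(r/\tau)^2$, the amplitude satisfies
\[
a(\omega,\tau)=\chi_j(\theta)V(\theta)^ne^{-RV(\theta)^2}+O(M^C/\tau).
\]
This remains true after any fixed number of derivatives $\partial_\omega$ and $\tau\partial_\tau$.

The Hessian $\varphi''$ does not depend on $y$. Its eigenvalues are $RU''(\theta)$ and, with multiplicity $m-1$, $RU'(\theta)/\theta$. On the support of $a$, their moduli lie between $M^{-C}$ and $M^C$. Any fixed number of derivatives of $\varphi''$ are $O(M^C)$.

Split the support into $M^C$ balls of radius $M^{-C}$, so small that $\nabla\varphi$ has an $M^C$-Lipschitz inverse on each doubled ball. After rescaling a ball and normalizing the Hessian by a linear map, the stationary phase estimates \cite[Theorems 7.7.1 and 7.7.5]{Ho} apply with constants $O(M^C)$. We combine them with the inequality $\|E\|_{A(\R)}^2\lesssim\|E\|_2\|E'\|_2$.

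Suppose first that the doubled ball contains no critical point. Then $|\nabla\varphi|\ge M^{-C}(1+|y|)$ on the ball, and its contribution has $A(\R)$ norm $O(M^C\lambda^{-1}(1+|y|)^{-m-1})$.

Suppose next that it contains a critical point $\omega_0$. Then $|y|\le M^C$. The contribution is $\beta(\tau/\lambda)e^{i\tau\varphi(\omega_0)}$ times the sum of the constant leading term and a remainder $\varrho(\tau)$, with
\[
|\varrho|+|\varrho'|\lesssim M^C/\lambda .
\]
For the bound on $\varrho'$, apply stationary phase to the amplitude multiplied by $\varphi-\varphi(\omega_0)$, which vanishes at $\omega_0$. So the remainder contributes $O(M^C\lambda^{-1/2})$ to the $A(\R)$ norm.

At a critical point we have $\varphi=RV(\theta)^2$. Integrating the errors in $x$ and choosing $\kappa$ small, we obtain
\begin{equation}\label{nondeg}
\Big\|h_j^1-\beta(\tau/\lambda)\sum_{\omega:\,\nabla\varphi(\omega)=0}X_j(R,\theta)\,c(z,\omega)\,e^{i\tau RV(\theta)^2}\Big\|_*\lesssim\lambda^{-1/4}.
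\end{equation}
Here $c(z,\omega)$ does not depend on $j$, and
\[
|c(z,\omega)|\sim|V(\theta)|^ne^{-RV(\theta)^2}|\det\varphi''(\omega)|^{-1/2}.
\]

\medskip\noindent
\textbf{Step 3: summation.} By \eqref{deg} and \eqref{nondeg}, it remains to treat
\begin{equation}\label{main}
\sum_{\omega:\,\nabla\varphi(\omega)=0}c(z,\omega)\,e^{i\tau RV(\theta)^2}\sum_{j\ge j_0}\beta(2^{-j}\tau)X_j(R,\theta).
\end{equation}
We have $X_j(R,\theta)=1$ for all $j\ge j_1$, where
\[
j_1=j_1(R,\theta)\lesssim1+|\log R|+\log K+|\log\dist(\theta,\cP)| .
\]
On $\tau>0$, the inner sum in \eqref{main} thus equals
\[
1-\beta_0(\tau)-\sum_{j_0\le j<j_1}\beta(2^{-j}\tau)(1-X_j(R,\theta)).
\]
This is the Fourier transform of a measure of mass $O(j_1)$.

The critical points are given by $y=-R\nabla[U(|\omega|)]$, and this map has Jacobian $|\det\varphi''|$. By the area formula, \eqref{main} has the form required in $(\mathrm H_d)$, with a measure of mass at most a constant times
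\[
\int_{\R^m}\int_{\R^{2n}}j_1\,|V(\theta)|^ne^{-RV(\theta)^2}|\det\varphi''|^{1/2}\,dz\,d\omega .
\]
Now let $\epsilon=\min\{1,\dist(\theta,\pi\mathbb Z\setminus\{0\})\}$. Then $|V|\sim K/\epsilon$ and $|\det\varphi''|\lesssim R^mK\epsilon^{-2m-1}$. Integrating in $z$ and passing to polar coordinates in $\omega$, we bound the mass by a constant times
\[
\int_0^\infty\epsilon^{n-1/2}K^{-n-1/2}\big(1+\log K+|\log\dist(\theta,\cP)|\big)\,d\theta .
\]
This is finite because $n\ge1$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

We may assume that $t>0$. Put $t_0=\min(t,1)$, and for $\alpha\in\mathbb C$ define
\[
F_\alpha^0(\lambda)=(1+\lambda^2)^{-\alpha/2}\cos(t\lambda),\qquad F_\alpha^1(\lambda)=(1+\lambda^2)^{(1-\alpha)/2}\,\frac{\sin(t\lambda)}\lambda .
\]
The theorem concerns the operators $F^0_{\alpha_0}(\sqrt L)$ and $F^1_{\alpha_1+1}(\sqrt L)$. The sufficiency part follows from the next factorization, which is valid for any stratified group.

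\begin{proposition}\label{prop:fact}
Assume $(\mathrm H_D)$. Let $\alpha=D/2+i\gamma$ with $\gamma\in\R$, and let $F$ be $F_\alpha^0$ or $F_\alpha^1$. Put
\[
e_\pm(s)=\chi(s/t_0)(s\pm i0)^{-1+i\gamma}.
\]
There are finite measures $\fm_0,\fm_+,\fm_-$ on $G$ such that
\[
k_F=\fm_0+\fm_+*e_++\fm_-*e_-,\qquad\|\fm_0\|+\|\fm_+\|+\|\fm_-\|\le Ce^{C|\gamma|}(1+t).
\]
\end{proposition}

\begin{proof}
Implicit constants may contain a factor $e^{C|\gamma|}$, but do not depend on $t$. We have
\[
F(\lambda)=\int_0^\infty\Phi(r)\cos(r\lambda)\,dr,\qquad\Phi(r)=B(t-r)+B(t+r).
\]
For $F_\alpha^0$, the distribution $B$ is the Bessel potential on $\R$ of order $\alpha$. For $F_\alpha^1$, it is the odd primitive of the Bessel potential of order $\alpha-1$. Since $\Re\alpha\ge1/2$, for $r\ne0$ we have
\[
|B(r)|\lesssim1+|r|^{-1/2},\qquad|B^{(j)}(r)|\lesssim|r|^{-1/2-j}e^{-|r|/2}\quad(j\ge1).
\]
Write $\Phi=\Phi_0+\Phi_1$ with $\Phi_1(r)=\chi((|r|-t)/t_0)\Phi(r)$. For $j\ge1$ and $r\ge0$,
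\[
|\Phi_0^{(j)}(r)|\lesssim\begin{cases}e^{-|r-t|/2}&\text{if }t\ge1,\\(r+t)^{-1/2-j}e^{-r/2}&\text{if }t\le1.\end{cases}
\]
By Lemma \ref{lem:smooth}, the kernel corresponding to $\Phi_0$ has $L^1$ norm $O(1+t)$. Let $k$ be the kernel corresponding to $\Phi_1$.

\medskip\noindent
\textbf{Step 1: a formula for $k$.} Say that a compactly supported distribution on $\R$ has \emph{type} $a$ if its Fourier transform is a symbol which, for $\pm\sigma\ge1$, equals $c_\pm|\sigma|^a$ plus a symbol of order $\Re a-1$. This class is preserved by smooth multipliers and by diffeomorphisms fixing $0$, with uniform bounds \cite[Section 18.2]{Ho}.

The distribution $r'\mapsto t_0\Phi_1(t+t_0r')$, $|r'|<1/2$, has type $-\alpha$, uniformly in $t$. Indeed, $t_0B(t_0\,\cdot)$ has Fourier transform $\widehat B(\sigma/t_0)$, and $t_0B(2t+t_0r')$ is uniformly smooth. Define a new variable $q$ by
\[
\cosh(t+t_0r')=\cosh t+q\,t_0\sinh t .
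\]
The map $r'\mapsto q$ and its inverse are uniformly smooth. So $t_0\Phi_1$ has type $-\alpha$ as a distribution in $q$.

Let $\psi$ be its Weyl derivative in $q$ of order $\nu+1=D/2$. Only the values $q\ge-1$ matter in \eqref{kernel}, since $v\ge1$ there and $\cosh t-1\le t_0\sinh t$. We may thus cut $\psi$ off smoothly below $q=-3/2$. It then has type $-i\gamma$, uniformly in $t$. Lemma \ref{lem:kernel} and mollification give
\begin{equation}\label{k}
k(x,s)=\frac{b(s)^{-\nu}}{2t_0}\int\psi(q)\,\Omega_\nu\big(x,W(s)+b(s)q\big)\,dq,
\end{equation}
where
\[
W(s)=2e^s(\cosh t-\cosh s),\qquad b(s)=2e^st_0\sinh t .
\]

The kernel $k$ vanishes for $|s|>t+t_0/2$. Since $W'(s)=2e^s(\cosh t-e^s)$, the only critical point of $W$ is $s_*=\log\cosh t$, and $W(s_*)=\sinh^2t>0$. Away from $s_*$, formula \eqref{k} is an ordinary pull-back of distributions. Near $s_*$, it defines a smooth function of $s$ with values in distributions on $N$. This is because $\psi$ is smooth for $q\ne0$, while $\Omega_\nu(\cdot,w)$ is smooth in $w>0$.

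\medskip\noindent
\textbf{Step 2: localization in $s$.} Take a smooth Whitney partition of unity $\{a_I\}$ on $[-t-t_0,t+t_0]\setminus\{s_*\}$. Each $a_I$ is supported in an interval $I$ of length comparable to $t_0\varepsilon$, where $\varepsilon=\varepsilon_I\le1$ is dyadic and
\[
\varepsilon\sim\min(1,|s-s_*|/t_0)\quad\text{on }2I .
\]
There are $O(1+t)$ intervals with $\varepsilon\sim1$, and $O(1)$ intervals for each smaller $\varepsilon$. By the smoothness near $s_*$, we have $k=\sum_Ia_Ik$ in the sense of distributions. It is therefore enough to write $a_Ik$ in the required form, with measures of mass
\begin{equation}\label{goal}
O(\varepsilon\log(2/\varepsilon)).
\end{equation}

Let $s_0$ be the center of $I$, and substitute $s=s_0+t_0s'$ and $x=\delta_{\sqrt{b(s_0)}}\,x'$. By the homogeneity of $\Omega_\nu$, the distribution $a_Ik\,dx\,ds$ becomes
\begin{equation}\label{local}
\frac12a_I\,\tilde b^{-\nu}\int\psi(q)\,\Omega_\nu(x',\widetilde W+\tilde b\,q)\,dq\ dx'\,ds',
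\end{equation}
where $\tilde b(s')=e^{t_0s'}$ and $\widetilde W(s')=W(s)/b(s_0)$.

We now regard $I$ as an interval of length $\sim\varepsilon$ in $s'$. On $2I$, the functions $\widetilde W$, $\tilde b$ and $1/\tilde b$ are uniformly smooth and bounded, and
\[
|\widetilde W'|\sim|1-e^{s-s_*}|\coth t\sim\varepsilon .
\]
When $\varepsilon$ is small, we also have $\widetilde W\sim\tanh t/t_0\sim1$ on $2I$.

The last argument of $\Omega_\nu$ in \eqref{local} stays in a fixed interval $(-A,A)$, so we may insert \eqref{Omega}. Comparing Fourier transforms, we find for bounded $q'$ that
\[
\int\psi(q)(q'+q\pm i0)^{-1}dq=c'_\pm(q'\pm i0)^{-1+i\gamma}+O\big(1+\big|\log|q'|\big|\big),
\]
with $|c_\pm'|\lesssim1$. Hence a unit point mass of $\mu_\pm$ at $(x_0,w_0)$ contributes to \eqref{local} the Dirac mass at $x_0$ tensored with
\begin{equation}\label{atom}
\tilde a(s')\big(\widetilde W(s')-w_0\pm i0\big)^{-1+i\gamma}+O\big(\mathbf 1_I\,(1+|\log|\widetilde W-w_0||)\big).
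\end{equation}
Here $\tilde a$ is supported in $I$, with $|\tilde a|\lesssim1$ and $|\tilde a'|\lesssim1/\varepsilon$. The error term has $L^1$ norm $O(\varepsilon\log(2/\varepsilon))$, which is consistent with \eqref{goal}. For the main term there are two cases.

\smallskip
\emph{Case 1: $w_0=\widetilde W(s_1)$ for some $s_1\in2I$.} Write $\widetilde W(s')-w_0=(s'-s_1)p(s')$, where $|p|\sim\varepsilon$ and $|p'|\lesssim1$. The main term in \eqref{atom} equals
\[
a_1(s')(s'-s_1\pm i0)^{-1+i\gamma},
\]
with the sign reversed if $p<0$. The function $a_1$ is supported in $I$, with $|a_1|\lesssim\varepsilon^{-1}$ and $|a_1'|\lesssim\varepsilon^{-2}$. So this distribution differs from
\[
a_1(s_1)\,\chi(s'-s_1)(s'-s_1\pm i0)^{-1+i\gamma}
\]
by a function of $L^1$ norm $O(\varepsilon^{-1}\log(2/\varepsilon))$. In the variable $s$, the last expression is $a_1(s_1)t_0^{-i\gamma}$ times a translate of $e_+$ or $e_-$.

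The points $w_0$ in this case form an interval of length $O(\varepsilon^2)$, located at $w\sim1$ if $\varepsilon$ is small. By Lemma \ref{lem:H}, their total $|\mu_\pm|$-mass is $O(\varepsilon^2)$. Integration against $\mu_\pm$ gives \eqref{goal}.

\smallskip
\emph{Case 2: $w_0\notin\widetilde W(2I)$.} Then on $I$ we have $|\widetilde W-w_0|\gtrsim\varepsilon^2+\dist(w_0,\widetilde W(I))$. The main term in \eqref{atom} is a function whose $L^1$ norm is at most a constant times
\[
\frac{\varepsilon}{\varepsilon^2+\dist(w_0,\widetilde W(I))}.
\]
By Lemma \ref{lem:H}, the integral of this quantity against $|\mu_\pm|$ is $O(\varepsilon\log(2/\varepsilon))$. This proves \eqref{goal} and the proposition.
\end{proof}

\begin{proposition}\label{prop:suff}
If $N$ satisfies $(\mathrm H_D)$, then the sufficiency part of Theorem \ref{thm1} holds with $d$ replaced by $D$.
\end{proposition}

\begin{proof}
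Negative powers of $\Id+L$ are contractions, so we only need to treat the critical orders. With the notation of Proposition \ref{prop:fact},
\begin{equation}\label{factor}
F(\sqrt L)f=f*\fm_0+(f*\fm_+)*e_++(f*\fm_-)*e_- .
\end{equation}
The distributions $e_\pm$ are Calder\'on--Zygmund kernels on $\R$, with constants $O(e^{C|\gamma|})$ independent of $t$. Take $\gamma=0$. We apply the one-dimensional weak-type inequality to $(f*\fm_\pm)(x,\cdot)$ and integrate in $x$. This gives \eqref{weak}.

For \eqref{Lp} we may assume $p>2$, by duality. Let $\#$ denote the sharp maximal function in the variable $s$ alone. For $\iota=0,1$ consider the analytic family
\[
T_\zeta=F^\iota_{\zeta D/2}(\sqrt L),\qquad0\le\Re\zeta\le1 .
\]
Convolution with $e_\pm$ maps $L^\infty(\R)$ to $\mathrm{BMO}(\R)$. So \eqref{factor} gives
\[
\|(T_\zeta f)^\#\|_\infty\lesssim e^{C|\Im\zeta|}(1+t)\|f\|_\infty,\qquad\Re\zeta=1 .
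\]
For $\Re\zeta=0$, the spectral theorem gives $\|(T_\zeta f)^\#\|_2\lesssim(1+t)^\iota\|f\|_2$.

We linearize the sharp function and apply Stein's interpolation theorem, as in \cite{FS}. With $\theta=1-2/p$ we get
\[
\|(T_\theta f)^\#\|_p\lesssim(1+t)^{\theta+\iota(1-\theta)}\|f\|_p .
\]
For $f\in L^2\cap L^p$, the Fefferman--Stein inequality on each line $\{x\}\times\R$ removes the sharp function. Since $\theta=2|1/p-1/2|$, this is \eqref{Lp}.
\end{proof}

Propositions \ref{prop:H} and \ref{prop:suff} prove the sufficiency part of Theorem \ref{thm1}. We turn to the sharpness of the regularity indices.

\begin{proposition}\label{prop:nec}
Let $N$ be as in Theorem \ref{thm1}, let $\alpha\in\R$, and let $T$ be $F_\alpha^0(\sqrt L)$ or $F_\alpha^1(\sqrt L)$.
\begin{enumerate}
\item[(a)] If $T$ is bounded on $L^p(G)$ with $1<p<\infty$, then $\alpha\ge d|1/p-1/2|$.
\item[(b)] If $T$ is of weak type $(1,1)$, then $\alpha\ge d/2$.
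\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume $p\le2$ and $\alpha<d/2$. Split the kernel as in Proposition \ref{prop:fact}, with $D=d$. The part given by $\Phi_0$ has a Schwartz multiplier, so it is smooth by hypoellipticity. The other part is given by \eqref{k}, where now $\psi$ has type $d/2-\alpha$ and $c_\pm\ne0$.

Write $x=(z,y)$, where $y$ collects the central variables of the non-abelian factors. Let $z_0$ be the abelian component of $z$, and $z_1,z_2,\dots$ the others. Let $\eta$ and $\tau$ be dual to $y$ and $w$. In the cone $|\eta|<|\tau|$, the poles of $U$ are not met. By \eqref{Laplace} and the computation leading to \eqref{osc}, $\Omega_\nu$ is microlocally an oscillatory integral there, with phase
\[
\tau\Big(|z_0|^2+\sum_{l\ge1}|z_l|^2U(|\omega_l|)+\omega\cdot y-w\Big).
\]
Its amplitude is classical and elliptic, of order half the number of variables $\omega$.

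Suppose that $z_l\ne0$ for all $l\geq1$. The expression in brackets is then strictly concave in $\omega$. For $y$ near $0$, it has exactly one critical point in $|\omega|<1$, and this point is non-degenerate. So, in this cone, $\Omega_\nu$ is conormal to a hypersurface $w=\varpi(x)$, with an elliptic symbol of order $0$. Here $\varpi(z,0)=|z|^2$ and $\nabla_y\varpi(z,0)=0$.

Choose $s_1\in(-t,t)\setminus\{s_*\}$, and choose such a $z$ with $|z|^2=W(s_1)$. By \eqref{k}, the kernel of $T$ is microlocally conormal to $W(s)=\varpi(x)$ near the conormal direction at $(z,0,s_1)$. Its symbol there is elliptic of order $d/2-\alpha$.

Let $P$ be a compactly supported pseudodifferential operator of order $0$, microlocalized near that direction and elliptic at it. Then $PT$ is bounded on $L^p$. By left invariance, for $\bx'$ near $e$ its Schwartz kernel is, up to a smooth function,
\[
\int_0^\infty e^{i\tau\Theta(\bx,\bx')}a(\bx,\bx',\tau)\,d\tau .
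\]
Here $\nabla_\bx\Theta$ and $\nabla_{\bx'}\Theta$ do not vanish, and $a$ is classical of order $d/2-\alpha$ and elliptic near $((z,0,s_1),e)$.

We now use the usual test functions (cf.\ \cite{SSS}). In coordinates at $e$, let $f_\lambda(\bx')=\phi(\lambda\bx')$, where $\phi\in C_c^\infty(\R^{d+1})$, $\widehat\phi\ge0$ and $\widehat\phi(0)>0$. For large $\lambda$, and for $\bx$ near $(z,0,s_1)$ with $|\Theta(\bx,e)|\le c/\lambda$, we have
\[
|PTf_\lambda(\bx)|\gtrsim\lambda^{d/2-\alpha+1}\lambda^{-(d+1)}.
\]
These points form a set of measure $\sim1/\lambda$, while $\|f_\lambda\|_p\sim\lambda^{-(d+1)/p}$. Letting $\lambda\to\infty$ gives $\alpha\ge d(1/p-1/2)$.

(b) Suppose $\alpha<d/2$. Composing with a negative power of $\Id+L$, we may assume $0\le\alpha<d/2$. Then $T$ is bounded on $L^2$, and hence on $L^p$ for all $1<p<2$ by the Marcinkiewicz theorem. This contradicts (a) for $p$ close to $1$.
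\end{proof}

Finally, we show that the growth in time is best possible.

\begin{proposition}
Let $\alpha\ge0$ and $T=F_\alpha^1(\sqrt L)$. Then $\|T\|_{L^p\to L^p}\ge t$ for $1<p<\infty$, and $\|T\|_{L^1\to L^{1,\infty}}\gtrsim t$.
\end{proposition}

\begin{proof}
For $\phi\in C_c^\infty(N)\setminus\{0\}$, the Rayleigh quotients of $\phi(x)\chi(s/M+1)$ tend to $0$ as $M\to\infty$. So $0$ belongs to the spectrum of $L$, and $\|T\|_{L^2\to L^2}\ge F^1_\alpha(0)=t$. Since $T$ is self-adjoint, duality and the Riesz--Thorin theorem give $\|T\|_{L^2\to L^2}\le\|T\|_{L^p\to L^p}$. With $p=4/3$, the Marcinkiewicz theorem then yields
\[
\|T\|_{L^2\to L^2}\lesssim\|T\|_{L^1\to L^{1,\infty}}^{1/2}\|T\|_{L^2\to L^2}^{1/2},
\]
which proves the second assertion.
\end{proof}

This completes the proof of Theorem \ref{thm1}.

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm2}]
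Let $D>2\alpha+1$ and $\nu=D/2-1$. By the hypothesis, dilation invariance and Hulanicki's theorem,
\[
\|\beta(\sqrt\cL/\lambda)\cos(r\sqrt\cL)\|_{L^1\to L^1}\lesssim(1+\lambda r)^\alpha,\qquad\lambda,r>0 .
\]
For $\lambda\ge1$, the asymptotic expansion of Bessel functions shows that $\cJ_\nu$ agrees on $[\lambda/2,2\lambda]$ with the cosine transform of a function of $r>0$ that is
\[
O\big(\lambda^{1/2-\nu}(1+\lambda|r-1|)^{-\alpha-2}\big).
\]
Hence $\beta(\sqrt\cL/\lambda)\cJ_\nu(\sqrt\cL)$ has a kernel of $L^1$ norm $O(\lambda^{\alpha-\nu-1/2})$. This is summable over dyadic $\lambda\ge1$, and the low frequencies are covered by Hulanicki's theorem.

So $\cJ_\nu(\sqrt\cL)$ has an integrable kernel, and $e^{-w}\Omega_\nu\in L^1(N\times\R)$. By \eqref{Laplace}, condition $(\mathrm H_D)$ holds, and Proposition \ref{prop:suff} applies.

On a M\'etivier group of dimension $d$, the hypothesis holds for every $\alpha>(d-1)/2$ by \cite{MM2}. The last assertion follows, since $(\mathrm H_D)$ is stable under direct products.
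\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{lem:MP}, it is enough to prove \eqref{L1L2} for every $\sigma>\varsigma$. Put $\nu=\sigma-1$. For $\phi\in L^2([1,2])$ let
\[
E(\xi)=\int_1^2\phi(w)\,w^\nu\cJ_\nu(\sqrt w\,\xi)\,dw .
\]
The Bessel asymptotics and Plancherel's theorem show that every derivative of $E$ has norm $O(\lambda^{-\nu-1/2}\|\phi\|_2)$ in $L^2([\lambda/2,2\lambda])$, for $\lambda\ge1$. Consequently,
\[
\|\beta E(\lambda\,\cdot)\|_{L^2_{\sigma'}}\lesssim\lambda^{\sigma'-\sigma}\|\phi\|_2 .
\]
Choose $\varsigma<\sigma'<\sigma$. We sum \eqref{MHN} over dyadic $\lambda\geq1$ and use Hulanicki's theorem for the low frequencies. This gives $\|E(\sqrt\cL)\|_{L^1\to L^1}\lesssim\|\phi\|_2$. By homogeneity, for every $l\in\mathbb Z$,
\begin{equation}\label{dyadic}
\Big\|\int_{2^l}^{2^{l+1}}\phi(w)\,\Omega_\nu(\cdot,w)\,dw\Big\|_{L^1(N)}\lesssim2^{l(\sigma-1/2)}\|\phi\|_{L^2([2^l,2^{l+1}])}.
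\end{equation}

Now let $F$ be even and Schwartz, with $\supp\widehat F\subset[-r,r]$. Write $F$ as in Lemma \ref{lem:kernel}, with $\psi(v)=0$ for $v\geq\cosh r$. The map $\psi(\cosh\,\cdot)\mapsto F$ is a constant multiple of the Jacobi transform with parameters $(\sigma-1/2,-1/2)$. Its Plancherel formula \cite{Ko} gives
\begin{equation}\label{Planch}
\|\psi\|_\sigma^2:=\int_1^\infty|\psi(v)|^2(v^2-1)^{\sigma-1/2}dv\sim\int_0^\infty|F(\lambda)|^2\lambda^2(1+\lambda)^{2\sigma-2}d\lambda .
\end{equation}

By \eqref{kernel} and homogeneity, $k_F(\cdot,s)$ has the same $L^1(N)$ norm as
\[
\frac12\int_0^\infty\psi(\cosh s+w)\,\Omega_\nu(\cdot,w)\,dw .
\]
Let $\psi_l$ be the restriction of $\psi$ to the set where $v-\cosh s\in[2^l,2^{l+1})$. On this set $v^2-1\ge2^l\max(1,2^l)$. So \eqref{dyadic} and the Cauchy--Schwarz inequality give
\begin{align*}
\|k_F(\cdot,s)\|_{L^1(N)}&\lesssim\sum_{2^l\le\cosh r-1}\min(1,2^{l/2})^{\sigma-1/2}\|\psi_l\|_\sigma\\
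&\lesssim\min(r^{\sigma-1/2},r^{1/2})\,\|\psi\|_\sigma .
\end{align*}
The kernel vanishes for $|s|>r$. Integrating in $s$ and using \eqref{Planch}, we obtain \eqref{L1L2}.
\end{proof}

\end{document}
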